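\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cO}{{\cal O}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
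{\Large On global asymptotic stability of charged solitons\\[1mm]
for 2D Maxwell--Lorentz equations with rotating particle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the 2D Maxwell--Lorentz equations for a rotating extended particle of nonzero total charge.
We prove that a finite energy perturbation of a soliton, however large, does not change its mean velocity.
If the soliton moves, and the particle is relativistic or stays uniformly slower than light,
the velocity returns to that of the soliton, and the field converges in the global energy norm to the soliton field plus a free wave.
This holds for every smooth radial compactly supported density, with no spectral or Wiener condition.
For solitons at rest it holds generically.
After a localized perturbation the particle departs from uniform motion by a multiple of $t/\log t$.
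\end{abstract}

\section{Introduction}
A rigid charge with center $q(t)\in\R^2$ and angular velocity $\om(t)\in\R$ interacts with the planar Maxwell field $F=(E,B)$ according to
\be\label{ml}
\left\{\begin{array}{l}
\dot E=-\na^\perp B-[\dot q+\om(x-q)^\perp]\rho(x-q),\qquad \dot B=-\na^\perp\!\cdot E,\qquad \na\cdot E=\rho(x-q),\\[1mm]
\dot q=\na K(p),\qquad \dot p=\displaystyle\int\big[E+(\om(x-q)-\dot q^\perp)B\big]\rho(x-q)\,dx,\\[2mm]
I\dot\om=\displaystyle\int\big[(x-q)^\perp\!\cdot E-((x-q)\cdot\dot q)B\big]\rho(x-q)\,dx .
\end{array}\right.
\ee
Here $x^\perp=(-x_2,x_1)$, and $I>0$ is the moment of inertia. The kinetic energy is either
$K(p)=p^2/2m$ (nonrelativistic particle) or $K(p)=\sqrt{m^2+p^2}$ (relativistic particle), with $m>0$.
The first choice gives the system of \cite{K2026}, written for the fields instead of the potentials.
The real charge density satisfies
\be\label{ro}
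\rho\in C_0^\infty(\R^2),\qquad \rho\ \text{ is radial},\qquad Q:=\int\rho(x)\,dx\ne0 .
\ee
For $|v|<1$ and $\om\in\R$ there are solitons $q=vt+q_0$, $F=F_{v,\om}(x-q)$, with
\be\label{sol}
E_{v,\om}=(v\cdot\na)A-\na A_0,\quad B_{v,\om}=\na^\perp\!\cdot A,\quad
\hat A_0=\frac{\hat\rho}{k^2-(v\cdot k)^2},\quad \hat A=\frac{v\hat\rho+\om\,\widehat{x^\perp\rho}}{k^2-(v\cdot k)^2}.
\ee
Since $Q\neq0$, these fields decay like $|x|^{-1}$, and the difference of two solitons with distinct velocities has infinite energy.

We perturb a soliton of velocity $v$ by a field of finite energy, and we change $q$, $p$ and $\om$ arbitrarily.
Our main result is that the solution returns to a soliton with \emph{the same} velocity:
\be\label{as}
\dot q(t)\to v,\qquad \om(t)\to\om_*,\qquad
\big\|F(t)-F_{v,\om_*}(\cdot-q(t))-W_0(t)\Psi_+\big\|_{L^2}\to0,\qquad t\to\infty.
\ee
Here $W_0(t)$ is the free Maxwell group, $\Psi_+$ has finite energy, and $\om_*$ is fixed by the angular momentum.
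For localized perturbations we also find the leading correction to uniform motion:
\be\label{law}
q(t)=vt+\frac{4\pi\sqrt{1-v^2}}{Q^2}\,\big[P_+-(v\cdot P_+)v+o(1)\big]\,\frac{t}{\log t},\qquad t\to\infty .
\ee
The vector $P_+$ is the momentum of the perturbation minus the momentum of the outgoing wave.

For $v\ne0$ and a relativistic particle, \eqref{as} needs no assumption other than \eqref{ro}.
For a nonrelativistic particle we assume that the speed stays uniformly below $1$ on arbitrarily long time intervals.
This is necessary for \eqref{as}, and it is automatic in an explicit energy neighborhood of the soliton.
We do not know whether it can fail.
Without it we still prove that the mean velocity is $v$ and that \eqref{as} holds for the field up to a precompact remainder.
For $v=0$ we add two conditions on $\rho$ and $I$, which hold generically; see Appendix B.

We now describe earlier work. For the 3D system without rotation, relaxation of the acceleration and global attraction to solitons were proved under the Wiener condition in \cite{KS2000,IKM2004}.
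Scattering near a soliton was obtained in \cite{IKS2011}, and scattering of all finite energy solutions in \cite{G2008} for small charge.
The book \cite{S2004} gives a general account.

In two dimensions, Kopylova and Komech proved orbital stability \cite{KK2024}, asymptotic stability without rotation \cite{KK2023},
and global attraction for a particle rotating at the origin \cite{KK2023+}, where the system is linear.
Kopylova \cite{K2026} proved asymptotic stability of moving and rotating solitons under a spectral condition,
for small perturbations in a space with weight $(1+|x|)^\beta$, $\beta>5/2$.
The asymptotic results of \cite{KK2023,KK2023+,K2026} concern \emph{neutral} particles, and they include decay rates.
In \cite{K2026} the limiting velocity depends on the perturbation, and $q(t)=v_+t+a_++o(1)$.
By \eqref{as} and \eqref{law}, both features disappear for a charged particle.
We give no rate in \eqref{as}, and we do not treat $Q=0$.

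The slow return of a kicked planar charge to its former velocity was predicted by Harte, Taylor and Flanagan \cite{HTF2018},
from an approximate equation of motion for a small body.
To our knowledge it has not been proved for the coupled system, even for small data.

The proof has two parts.
First, conservation of momentum becomes a Volterra equation for $\dot q-v$ with kernel $\sim1/t$.
Its inverse gains a logarithm, and this gain absorbs the nonlinear terms for data of any size.
Here we use a Lyapunov functional of the type ``energy minus $v\,\cdot$ momentum'', as in \cite{IKM2004,KK2024},
and a dyadic form of the Lax--Phillips translation representation.
Second, we show that a moving charge cannot accelerate without radiating.
In the spirit of Asgeirsson's mean value theorem, we replace the extended charge by a point source smeared in time.
This source is carried by a surface with a free edge, and we continue the field around the edge by the method of John and Borchers \cite{J1949,B1961}.
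That edges must radiate is a known principle for time-harmonic sources \cite{Bl2018}.

Section \ref{s2} derives \eqref{as} and \eqref{law} from Theorem \ref{rigid} on radiationless motions, which is proved in Section \ref{s3}.
The Appendix contains two computations and a discussion of the conditions for $v=0$.

\section{Asymptotic behavior of solutions}\label{s2}
\subsection{Preliminary facts and formulation of the results}
We use the unitary Fourier transform and write $k=\mu n$ with $\mu>0$, $n\in S^1$.
Then $\hat\rho(k)=r(\mu)$, where $r$ is even and entire, its restriction to $\R$ is a real Schwartz function, and $r(0)=Q/2\pi$.
We set $\langle f,g\rangle={\rm Re}\int f\bar g\,dk$ and denote the $L^2$ norm by $\|\cdot\|$.

\begin{defin}
For $|v|<1$, the \emph{sector} $\cE_v$ consists of the states $(F,q,p,\om)$ with
$\na\cdot E=\rho(\cdot-q)$ and $F-F_{v,0}(\cdot-q)\in L^2$.
The state is \emph{localized} if $(1+|x|)^\beta[F-F_{v,0}(\cdot-q)]\in L^2$ for some $\beta>0$.
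\end{defin}

The sector $\cE_0$ corresponds to the states of finite energy in the sense of \cite{K2026}.
The field is determined by the Gauss law and the complex amplitude
\[
a(k)=-e^{ik\cdot q}\big(n^\perp\!\cdot\hat E(k)+\hat B(k)\big).
\]
On fields with $\na\cdot E=0$, the map $F\mapsto a$ is a real-linear isometry onto $L^2$.
The longitudinal field exerts no force and no torque, and $\widehat{x\rho}=ir'n$. Hence \eqref{ml} reads
\be\label{ma}
\begin{gathered}
\dot a=-i\mu(1-n\cdot\dot q)a+r\,n^\perp\!\cdot\dot q+i\om r',\\
\dot p=-\langle a,\,r(n-\dot q)^\perp+i\om r'n\rangle,\qquad
I\dot\om=-\langle a,\,ir'(1-n\cdot\dot q)\rangle .
\end{gathered}
\ee
The soliton \eqref{sol} has the amplitude
\[
a_{v,\om}=\frac{r\,n^\perp\!\cdot v+i\om r'}{i\mu(1-n\cdot v)} .
\]
Thus a state belongs to $\cE_v$ if and only if $a-a_{v,\om}\in L^2$ for one, and then for every, $\om$.
In particular, the sectors are disjoint. Define
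\[
\varkappa_v(\lam)=\int\frac{(1-n\cdot v)\,r'(\mu)^2\,dk}{\mu^2(1-n\cdot v)^2+\lam^2},\qquad
M=I\om+\langle a,r'/\mu\rangle,\qquad \om_*=\frac{M}{I+\varkappa_v(0)} .
\]
Here ${\rm Re}\,\lam>0$ or $\lam=0$. The quantity $M$ is the angular momentum, and the soliton $(v,\om_*)$ has the same $M$.
For a solution in $\cE_v$ we put
\[
\xi=q-vt,\qquad \nu=\om-\om_*,\qquad c=a-a_{v,\om_*},
\]
and we define $p_v$ by $\na K(p_v)=v$. The first equation of \eqref{ma} becomes
\be\label{ceq}
\dot c=-i\mu(1-n\cdot\dot q)c+\Phi,\qquad \Phi=g\cdot\dot\xi+i\nu r',
\ee
where
\[
g=r\ell+\frac{i\om_*r'n}{1-n\cdot v},\qquad
\ell=n^\perp+\frac{n^\perp\!\cdot v}{1-n\cdot v}\,n=\frac{(n-v)^\perp}{1-n\cdot v}.
\]

\begin{pro}\label{wp}
Every initial state in $\cE_v$ gives a unique global solution with $a-a_{v,0}\in C(\R,L^2)$.
The angular momentum $M$ and the following two quantities are conserved:
\be\label{H}
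\cH=K(p)-K(p_v)-v\cdot(p-p_v)+\frac12I\nu^2+\frac12\int(1-n\cdot v)|c|^2dk,
\ee
\be\label{P}
p(t)+\frac12\int n|c(t)|^2dk+\Big\langle c(t)-c(0),\frac{g}{i\mu}\Big\rangle .
\ee
Moreover, $\|c\|$, $p$, $\om$, and all time derivatives of $p$ and $\om$ are bounded.
\end{pro}
The proof is in Appendix C. Our first theorem holds for both kinetic energies, with no restriction on the data or on the speed.

\begin{theorem}\label{A}
Let \eqref{ro} hold, and consider any solution in $\cE_v$, $|v|<1$.\\
i) As $T\to\infty$,
\[
\sup_{t\ge0}|q(t+T)-q(t)-vT|=o\big(T/\sqrt{\log T}\,\big).
\]
For localized initial data the left side is $\cO(T/\log T)$.\\
ii) There is a free field $\Psi_+\in L^2$ such that
\[
F(x,t)=F_{v,\om_*}(x-q(t))+W_0(t)\Psi_++Z(x-q(t),t),
\]
where $\{Z(\cdot,t):t\ge0\}$ is precompact in $L^2$.
\end{theorem}

For convergence we need the condition
\be\label{S}
\text{for some }\bar u<1,\quad |\dot q|\le\bar u\ \text{ on arbitrarily long subintervals of }[0,\infty).
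\ee
By \eqref{H}, it always holds for the relativistic particle. For the nonrelativistic particle it holds if $\cH<m(1-|v|)^2/2$.
Only for $v=0$, we also assume that, for some $\ve\in(0,1)$,
\begin{gather}
r(\mu)\ne0\quad\text{and}\quad|\pa_\mu^l(r'/r)|\le C\mu^{-\ve-l},\quad l=0,1,2,\quad\text{for large }\mu,\label{W1}\\
I+\varkappa_0(i\lam+0)\ne0,\qquad\lam\in\R.\label{W2}
\end{gather}
Our main theorem is the following.

\begin{theorem}\label{B}
Let \eqref{ro} hold, and consider a solution in $\cE_v$ that satisfies \eqref{S}.
Let either $0<|v|<1$, or $v=0$ and \eqref{W1}, \eqref{W2} hold. Then the asymptotics \eqref{as} hold.
If the initial state is localized, then \eqref{law} holds with
\be\label{P+}
P_+=p(0)-p_v+\Big\langle c(0),\frac g{i\mu}\Big\rangle+\frac12\int n\big(|c(0)|^2-|b_+|^2\big)dk,
\ee
where $b_+=-(n^\perp\!\cdot\hat E_++\hat B_+)$ and $\Psi_+=(E_+,B_+)$.
\end{theorem}

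\begin{cor}
Under \eqref{ro} alone, every moving soliton is orbitally and asymptotically stable with respect to finite energy perturbations.
For the relativistic particle, \eqref{as} holds for every solution in $\cE_v$, $0<|v|<1$.
\end{cor}

Orbital stability follows from \eqref{H}. Time reversal gives the analogous results for $t\to-\infty$, with the same $v$ and $\om_*$.

\begin{remark}
The logarithmic term in \eqref{law} is really present. Kick a soliton: take $c(0)=0$, $\nu(0)=0$ and $p(0)=p_v+p_1$.
Then $|P_+-p_1|\le\frac12\|b_+\|^2\le\cH/(1-|v|)\le|p_1|^2/(2m(1-|v|))$.
So $P_+\ne0$ for all small $p_1\ne0$, and $q(t)-vt$ is unbounded.
\end{remark}

In the rest of this section we fix a solution in $\cE_v$. Constants may depend on it.

\subsection{The mean velocity}
\begin{lemma}\label{crude}
For $T\ge2$ and $|t-s|\le T$, we have $|\xi(t)-\xi(s)|\le CT/\sqrt{\log T}$.
\end{lemma}
\begin{proof}
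Let $\phi_T=\mu^{-2}\ell\,{\bf 1}_{\{1/T<\mu<1\}}$. Then $\|\phi_T\|\le CT$ and $\|\mu\phi_T\|\le C\sqrt{\log T}$.
Since $\phi_T$ is real, \eqref{ceq} gives
\[
\frac d{dt}\langle c,\phi_T\rangle=\Big(\int_{1/T}^1r(\mu)\frac{d\mu}\mu\Big)\Big(\int_{S^1}\ell\otimes\ell\,dn\Big)\dot\xi+\cO\big(\sqrt{\log T}\,\big).
\]
The first factor is $r(0)\log T+\cO(1)$, with $r(0)\neq0$. The second is a positive definite matrix.
Integration from $s$ to $t$ proves the lemma for large $T$. For the other $T$ we use that $\dot\xi$ is bounded.
\end{proof}

Put $s_n(t)=t-n\cdot q(t)$ and $\si(t,\tau)=s_n(t)-s_n(\tau)$. By the lemma, there is $L\ge1$ such that
\be\label{time}
\si(t,\tau)\ge\tfrac12(1-|v|)(t-\tau),\qquad t-\tau\ge L,\quad n\in S^1 .
\ee
So every solution is slower than light on large time scales. Equation \eqref{ceq} gives
\be\label{duh}
c(t)=e^{-i\mu\si(t,0)}c(0)+\int_0^te^{-i\mu\si(t,\tau)}\Phi(\tau)\,d\tau .
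\ee
For $0<t_*\le\infty$ and $j\ge0$ we define
\[
\delta_j=2^{-j}\sup\big\{|\xi(t)-\xi(s)|:\ s,t\in[0,t_*),\ |t-s|\le2^j\big\},\qquad \cD=\sum_{j\ge0}\delta_j^2 .
\]
The sequence $\delta_j$ is nonincreasing, and $\delta_j\le C(1+j)^{-1/2}$ by Lemma \ref{crude}. If $t_*<\infty$, then $\cD<\infty$.
For a $C^1$ function $\Theta$ on an interval ${\cal I}\subset[0,t_*)$ of length at most $2^j$,
\be\label{avg}
\Big|\int_{\cal I}\Theta\,\dot\xi\,d\tau\Big|\le C2^j\big(\delta_{[j/2]}\sup|\Theta|+2^{j/2}\sup|\dot\Theta|\big).
\ee
To see this, cut ${\cal I}$ into at most $2^{j-[j/2]}$ pieces of length at most $2^{[j/2]}$, and freeze $\Theta$ on each piece.

\subsection{Reduced equation}
Let $\Lam_0(t)=(1-e^{-t})/t$, let $*$ denote convolution on $[0,\infty)$, and set
\be\label{M}
\cM=r(0)^2\int_{S^1}\frac{\ell\otimes\ell}{1-n\cdot v}\,dn=\frac{Q^2}{4\pi}\,\gamma\,({\rm Id}+\gamma^2v\otimes v),\qquad\gamma=(1-v^2)^{-1/2}.
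\ee
To compute the integral, take $v=(|v|,0)$ and use the aberration substitution $n\mapsto n'$, where
$n'=(n_1-|v|,\,n_2/\gamma)/(1-n\cdot v)\in S^1$. Then $\ell=(-\gamma n'_2,n'_1)$ and $dn/(1-n\cdot v)=\gamma\,dn'$.

\begin{lemma}\label{red}
We have $\cM\,\Lam_0*\dot\xi=f$, where
\be\label{f}
f(t)=p(0)-p(t)+\frac12\int n\big(|c(0)|^2-|c(t)|^2\big)dk-G(t)-N(t),
\ee
\[
G(t)=\Big\langle\big(e^{-i\mu\si(t,0)}-1\big)c(0),\frac g{i\mu}\Big\rangle .
\]
On $[0,t_*)$ we have $|N(t)|\le C(1+\cD)$, with $C$ independent of $t_*$.
If $\cD<\infty$ for $t_*=\infty$, and $\dot\xi(t),\nu(t)\to0$, then $N(t)\to0$.
\end{lemma}
\begin{proof}
Insert \eqref{duh} into the last term of \eqref{P}. Since $r'(0)=0$, two integrations by parts give
\[
{\rm Re}\int_0^\infty ie^{-i\mu\si}\,\bar g\,\Phi\,d\mu=\frac{r(0)^2\,\ell\,(\ell\cdot\dot\xi)}{\si}+\cO\Big(\frac{|\dot\xi|+|\nu|}{\si^2}\Big).
\]
We use this for $t-\tau\ge L$. For $t-\tau<L$ we bound the left side by $C(|\dot\xi|+|\nu|)$. Next,
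\[
\frac1{\si(t,\tau)}=\frac1{(1-n\cdot v)(t-\tau)}+\Theta,\qquad
\Theta=\frac{n\cdot(\xi(t)-\xi(\tau))}{(1-n\cdot v)(t-\tau)\,\si(t,\tau)},
\]
and $\Lam_0(t)-t^{-1}{\bf 1}_{\{t\ge L\}}=\cO((1+t)^{-2})$. Therefore
\[
\Big\langle c(t)-c(0),\frac g{i\mu}\Big\rangle=G(t)+\cM\,\Lam_0*\dot\xi+N(t),
\]
\[
N(t)=r(0)^2\int_{S^1}\int_{0\le\tau\le t-L}\Theta\,\ell\,(\ell\cdot\dot\xi(\tau))\,d\tau\,dn
+\cO\Big(\int_0^t\frac{|\dot\xi(\tau)|+|\nu(\tau)|}{(1+t-\tau)^2}\,d\tau\Big).
\]
Conservation of \eqref{P} now gives \eqref{f}.
On the part $2^{j-1}\le t-\tau\le2^j$ of the first integral, \eqref{time} implies $|\Theta|\le C2^{-j}\delta_j$ and $|\pa_\tau\Theta|\le C4^{-j}$.
By \eqref{avg}, this part is at most $C(\delta_{[j/2]}^2+2^{-j/2})$. Summation in $j$ gives the bound for $N$.
If $\dot\xi,\nu\to0$, then each part and the error term tend to zero. So the last statement follows by dominated convergence.
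\end{proof}

\begin{lemma}\label{inv}
There is a smooth positive decreasing function $\Lam_1$ on $[0,\infty)$ such that
$\Lam_0+\Lam_1*\Lam_0=1$ and $\Lam_1(t)\sim1/\log t$ as $t\to\infty$.
\end{lemma}
The proof is in Appendix A. The two lemmas give
\be\label{xi}
\cM\big(\xi(t)-\xi(0)\big)=f(t)+(\Lam_1*f)(t).
\ee

\subsection{Decay of the averaged velocity}
The next proposition implies Theorem \ref{A} i).
Indeed, a nonincreasing square summable sequence is $o(j^{-1/2})$.

\begin{pro}\label{l2}
For $t_*=\infty$ we have $\sum_j\delta_j^2<\infty$. For localized data, $\delta_j=\cO(1/j)$.
\end{pro}
\begin{proof}
{\it Step i)} Let $t_*<\infty$. We estimate the increments of ${\cal L}h:=h+\Lam_1*h$ for $s,t\in[0,t_*)$ with $|t-s|\le2^j$, $j\ge1$.
Since $\Lam_1$ is positive and decreasing,
\be\label{inc1}
|{\cal L}h(t)-{\cal L}h(s)|\le2\sup|h|\Big(1+\int_0^{2^j}\Lam_1\,d\tau\Big)\le C\,\frac{2^j}j\sup|h| .
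\ee
Suppose that $h(0)=0$, $|h|\le1$ and $|\dot h|\le2^{-i}$, with $i\ge1$. Then $\frac d{dt}{\cal L}h={\cal L}\dot h$.
Split the convolution at $2^i$, and apply the second mean value theorem to the remote part. This gives
\be\label{inc2}
\Big|\frac d{dt}{\cal L}h\Big|\le2^{-i}+2^{-i}\int_0^{2^i}\Lam_1\,d\tau+2\Lam_1(2^i)\le\frac Ci .
\ee

{\it Step ii)} Let $\Omega_1=\{\mu>1/2\}$ and $\Omega_i=\{2^{-i}<\mu\le2^{1-i}\}$ for $i\ge2$. Put
\[
\alpha_i=\int_{\Omega_i}|c(0)|\,|g|\,\frac{1+\mu}\mu\,dk\le C\|c(0)\|_{L^2(\Omega_i)} .
\]
Thus $\sum\alpha_i^2<\infty$. For localized data, the Sobolev embedding shows that $c(0)\in L^s$ near $k=0$ for some $s>2$, and so $\sum\alpha_i<\infty$.

Write $G=\sum G_i$, where $G_i$ is the contribution of $\Omega_i$.
Then $G_i(0)=0$, $|G_i|\le C\alpha_i$ and $|\dot G_i|\le C2^{-i}\alpha_i$.
Apply \eqref{inc1} to $G_i$ for $i\le j$, and \eqref{inc2} for $i>j$.
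By Lemma \ref{red}, $|f+G|\le C(1+\cD)$, and we apply \eqref{inc1} to this function as well. Then \eqref{xi} yields
\be\label{boot}
\delta_j\le C\sum_{i\ge1}\frac{\alpha_i}{\max(i,j)}+C\,\frac{1+\cD}j,\qquad j\ge1 .
\ee

{\it Step iii)} The first term in \eqref{boot} is square summable in $j$, by Hilbert's inequality.
We use $\delta_j^2\le C/(1+j)$ for $j\le J$ and \eqref{boot} for $j>J$:
\[
\cD\le C\log(2+J)+C+C(1+\cD)^2/J .
\]
The choice $J=\lceil(1+\cD)^2\rceil$ gives $\cD\le C\log(2+\cD)$. Hence $\cD$ is bounded uniformly in $t_*$, and we may let $t_*\to\infty$.
For localized data, \eqref{boot} now gives $\delta_j\le C/j$.
\end{proof}

From now on $t_*=\infty$.

\subsection{The outgoing wave and the limit motions}
\begin{defin}
A \emph{motion} is a pair of functions $(q,\om)$ on $\R$ such that $\dot q$ and $\om$ are bounded and Lipschitz,
and $q(t)/t\to v$ as $t\to\pm\infty$ for some $|v|<1$, its \emph{mean velocity}.
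It is \emph{subluminal} if $\sup|\dot q|<1$. It is \emph{radiationless} if
\be\label{NR}
\int_\R\Big(\int_\R\phi(\mu)\,e^{i\mu s_n(\tau)}\big[r(\mu)\,n^\perp\!\cdot\dot q(\tau)+ir'(\mu)\,\om(\tau)\big]d\mu\Big)d\tau=0
\ee
for all $n\in S^1$ and $\phi\in C_0^\infty(\R\setminus0)$.
\end{defin}

By Proposition \ref{wp}, every sequence $t_l\to\infty$ has a subsequence along which
\be\label{lim}
\big(q(t_l+\cdot)-q(t_l),\ \om(t_l+\cdot)\big)\to(\bar q,\bar\om)\quad\text{in }C^\infty_{loc}(\R).
\ee
We call $(\bar q,\bar\om)$ a \emph{limit motion}. It has mean velocity $v$ by Lemma \ref{crude}.
A diagonal argument shows that limits of translates of a limit motion are again limit motions.

Set $b(t)=e^{i\mu s_n(t)}c(t)$. This function is bounded in $L^2$, and $\dot b=e^{i\mu s_n(t)}\Phi$.

\begin{pro}\label{out}
As $t\to\infty$, $b(t)$ converges weakly in $L^2$ to some $b_+$. Put $z(t)=c(t)-e^{-i\mu s_n(t)}b_+$.
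If \eqref{lim} holds, then\\
i) $z(t_l)$ converges in $L^2$, and the limit is zero if $\dot{\bar q}\equiv v$ and $\bar\om\equiv\om_*$;\\
ii) the motion $(\bar q,\bar\om)$ is radiationless.
\end{pro}
\begin{proof}
{\it Step i)} Choose a smooth real partition $\sum_{j\ge0}\chi_j^2=1$ on $(0,\infty)$.
Here $\chi_0$ vanishes near $0$ and equals $1$ near $\infty$, and $\chi_j(\mu)=\chi(2^j\mu)$ for $j\ge1$, with $\chi\in C_0^\infty(0,\infty)$. Define
\[
(U_jh)(s,n)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-i\mu s}\chi_j(\mu)\sqrt\mu\,h(\mu n)\,d\mu,\qquad
\text{so that}\quad\sum_j\|U_jh\|^2_{L^2(\R\times S^1)}=\|h\|^2 .
\]
Since $g$ and $r'$ are Schwartz functions of $\mu$, and $r'(0)=0$, scaling gives
\be\label{Uj}
|U_jg|+2^j|\pa_sU_jg|+2^j|U_jr'|\le C2^{-3j/2}(1+2^{-j}|s|)^{-3}.
\ee
We have $U_j(b(t)-b(0))=\int_0^t\Gamma_j(\tau,s,n)\,d\tau$, where
\[
\Gamma_j(\tau,s,n)=(U_jg)(s-s_n(\tau),n)\cdot\dot\xi(\tau)+i(U_jr')(s-s_n(\tau))\,\nu(\tau).
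\]
By \eqref{time} and \eqref{Uj}, the integral $u_j(s,n)=\int_0^\infty\Gamma_j\,d\tau$ converges.
Every weak limit point $b_+$ of $b(t)$ satisfies $U_j(b_+-b(0))=u_j$.
So the weak limit exists, and $\sum\|u_j\|^2<\infty$.

{\it Step ii)} Write $U_jz(t)=z_j(t)-{\bf 1}_{\{s\ge0\}}u_j(s+s_n(t),n)$, where
\[
z_j(t)={\bf 1}_{\{s\ge0\}}\int_0^t\Gamma_j(\tau,s+s_n(t),n)\,d\tau-{\bf 1}_{\{s<0\}}\int_t^\infty\Gamma_j(\tau,s+s_n(t),n)\,d\tau .
\]
The terms with $u_j$ tend to zero in $\ell^2(L^2)$, because $s_n(t)\to\infty$ uniformly in $n$.
In both integrals \eqref{time} gives
\[
|s+s_n(t)-s_n(\tau)|\ge|s|+\tfrac12(1-|v|)|t-\tau|-C .
\]
Split the integrals into intervals of length $2^j$. Apply \eqref{avg} and \eqref{Uj} to the term with $\dot\xi$, and \eqref{Uj} to the term with $\nu$.
Summing over the intervals, we get
\[
|z_j(t)|\le C\big(\delta_{[j/2]}+2^{-j/2}\big)\,2^{-j/2}(1+2^{-j}|s|)^{-2}.
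\]
This majorant does not depend on $t$, and it belongs to $\ell^2(L^2)$ by Proposition \ref{l2}.
Under \eqref{lim}, $z_j(t_l)$ converges pointwise to the same expression for the limit motion, with integrals over $(-\infty,0)$ and $(0,\infty)$.
That expression vanishes if $\dot{\bar q}\equiv v$ and $\bar\om\equiv\om_*$. Dominated convergence proves i).

{\it Step iii)} We mark with a bar the quantities formed from the limit motion.
The functions $u_j(s+s_n(t_l),n)$ tend to zero in $L^2_{loc}$, and pointwise to the continuous function $\int_\R\bar\Gamma_j\,d\tau$.
Hence this function is zero. Given $\phi\in C_0^\infty(0,\infty)$, integrate it against the Schwartz function of $s$ with Fourier transform $\phi\chi_j/\sqrt\mu$, and sum in $j$. We obtain
\[
\int_\R\int_0^\infty\phi(\mu)\,e^{i\mu\bar s_n(\tau)}\,\bar\Phi(\tau)\,d\mu\,d\tau=0 .
\]
Now $\bar\Phi=r\,n^\perp\!\cdot\dot{\bar q}+i\bar\om r'-i\mu\,\dot{\bar s}_n\,a_{v,\om_*}$.
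The last term gives a total derivative in $\tau$ and contributes zero. This is \eqref{NR} for $\mu>0$.
Complex conjugation gives it for $\mu<0$.
\end{proof}

Let $\Psi_+$ be the free field with amplitude $b_+$. Then $z(t)$ is the amplitude of the remainder $Z(\cdot,t)$ in Theorem \ref{A} ii).
Since $z(t)$ is continuous in $L^2$, Proposition \ref{out} i) completes the proof of Theorem \ref{A}.

The following theorem is proved in Section \ref{s3}. It does not use the equations of motion of the particle.

\begin{theorem}\label{rigid}
Let \eqref{ro} hold, and let $(q,\om)$ be a subluminal radiationless motion with mean velocity $v$.\\
i) If $v\ne0$ and the motion is smooth, then $\dot q\equiv v$.\\
ii) If $v=0$ and \eqref{W1} holds, then $\dot q(t_l+\cdot)\to0$ locally uniformly for some sequence $t_l$.
\end{theorem}

\subsection{Proof of Theorem \ref{B}}
{\it Step i)} Take the midpoints of the intervals in \eqref{S}. Along a subsequence they give a subluminal limit motion, which is radiationless by Proposition \ref{out}.
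By Theorem \ref{rigid}, there is a sequence $t_l\to\infty$ for which \eqref{lim} holds with $\dot{\bar q}\equiv v$.

{\it Step ii)} We show that $\bar\nu:=\bar\om-\om_*$ vanishes.
Conservation of $M$ means that $I\nu+\langle c,r'/\mu\rangle=0$. Insert \eqref{duh} at time $t_l+t$.
The contribution of $c(0)$ tends to zero by \eqref{time} and the Riemann--Lebesgue lemma in $\mu$.
Also $\int_0^\infty e^{-i\mu\si}\Phi r'\,d\mu=\cO((1+|\si|)^{-2})$, since $r'(0)=0$. In the limit we get
\[
I\bar\nu(t)+\int_0^\infty H(\tau)\bar\nu(t-\tau)\,d\tau=0,\qquad
H(\tau)=\int_{S^1}\int_0^\infty r'(\mu)^2\sin\big(\mu(1-n\cdot v)\tau\big)\,d\mu\,dn .
\]
Here $H\in L^1(0,\infty)$, and its Laplace transform is $\varkappa_v$. We have $I+\varkappa_v(0)>0$ and
\be\label{Im}
{\rm Im}\,\varkappa_v(\pm i\lam+0)=\mp\frac\pi2\int_{S^1}r'\Big(\frac\lam{1-n\cdot v}\Big)^2\frac{dn}{1-n\cdot v},\qquad\lam>0 .
\ee
If $v\ne0$, the argument of $r'$ sweeps an interval, so \eqref{Im} is nonzero by analyticity.
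If $v=0$, we use \eqref{W2}. In both cases $I+\varkappa_v$ has no zeros on the imaginary axis.
By Wiener's lemma, the bounded solution $\bar\nu$ is zero.

{\it Step iii)} Put $\|h\|_v^2=\int(1-n\cdot v)|h|^2dk$. By weak convergence,
$\|c(t)\|_v^2=\|b(t)\|_v^2=\|b_+\|_v^2+\|z(t)\|_v^2+o(1)$. Hence \eqref{H} shows that
\[
K(p)-K(p_v)-v\cdot(p-p_v)+\tfrac12I\nu^2+\tfrac12\|z\|_v^2
\]
has a limit as $t\to\infty$. Along $t_l$ the limit is zero, by Steps i), ii) and Proposition \ref{out} i).
Since $K$ is strictly convex, $p(t)\to p_v$, $\nu(t)\to0$ and $\|z(t)\|\to0$. This proves \eqref{as}.

{\it Step iv)} For localized data, $c(0)\bar g/\mu\in L^1$.
So $G(t)\to-\langle c(0),g/(i\mu)\rangle$ by the Riemann--Lebesgue lemma.
Moreover $N(t)\to0$ by Lemma \ref{red}, and $b(t)\to b_+$ in $L^2$ by Step iii).
Thus $f(t)\to P_+$, with $P_+$ given by \eqref{P+}. By \eqref{xi} and Lemma \ref{inv},
\[
\cM\,\xi(t)=\big(P_++o(1)\big)\,t/\log t .
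\]
Together with \eqref{M}, this is \eqref{law}. \qed

\section{Radiationless motions}\label{s3}
Here we prove Theorem \ref{rigid}. Let $(q,\om)$ be a subluminal radiationless motion. We may assume that $v=(|v|,0)$.

\subsection{An equivalent source}
Put $\rho_1(u)=\frac1{2\pi}\int\rho(u,x_2)\,dx_2$. This is an even function in $C_0^\infty(\R)$, and
\be\label{ro1}
r(\mu)=\int\rho_1(u)e^{i\mu u}du,\qquad -ir'(\mu)=\int u\rho_1(u)e^{i\mu u}du .
\ee
Let $R=\max\supp\rho_1$.

\begin{lemma}\label{bdd}
The function $\xi(t)=q(t)-vt$ is bounded.
\end{lemma}
\begin{proof}
Fix $n$. The function
\[
s\mapsto\int_\R\rho_1(s-s_n(\tau))\big[n^\perp\!\cdot\dot q(\tau)-(s-s_n(\tau))\,\om(\tau)\big]d\tau
\]
is bounded. By \eqref{NR} and \eqref{ro1}, its Fourier transform is supported at $0$. So it is a constant $C_n$.
Integrate it from $s_n(0)$ to $s_n(t)$. Since $\int u\rho_1\,du=0$, we get
\[
r(0)\,n^\perp\!\cdot q(t)=C_ns_n(t)+\cO(1).
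\]
Division by $t$ gives $C_n=r(0)\,n^\perp\!\cdot v/(1-n\cdot v)$. Hence $r(0)\,\ell(n)\cdot\xi(t)=\cO(1)$.
Finally, $r(0)\ne0$, and the vectors $\ell(n)$ span $\R^2$.
\end{proof}

Define a distribution $S$ on space-time by
\be\label{src}
S[\Psi]=\iint\rho_1(u)\big[\dot q(\tau)\cdot\na^\perp\Psi+u\,\om(\tau)\,\pa_t\Psi\big](\tau+u,q(\tau))\,du\,d\tau .
\ee
For a plane wave $\Psi=e^{i\mu(t-n\cdot x)}$, the integral over $u$ equals $-i\mu e^{i\mu s_n(\tau)}[r\,n^\perp\!\cdot\dot q+ir'\om]$.
So \eqref{NR} implies $S[\Psi]=0$ for all \emph{wave packets}
\[
\Psi=\iint\phi(\mu,n)\,e^{i\mu(t-n\cdot x)}d\mu\,dn,\qquad\phi\in C_0^\infty\big((\R\setminus0)\times S^1\big).
\]
This class is Lorentz invariant. We use the Lorentz coordinates
\[
t'=\gamma(t-|v|x_1),\qquad y=\big(\gamma(x_1-|v|t),\,x_2\big),\qquad\pa_{t'}=\gamma(\pa_t+|v|\pa_1).
\]
By Lemma \ref{bdd}, $S$ is supported in a cylinder $|y|\le C_0$.
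For fixed $u$, the time $t'$ is a bi-Lipschitz function of $\tau$ along the curve in \eqref{src}. Therefore
\be\label{Sest}
|S[\Psi]|\le C\int_\R\sup_{|y|\le C_0}|\na_{t',y}\Psi(t',y)|\,dt' .
\ee

\begin{lemma}\label{runge}
Let $C_1>C_0$. Let $\psi(\lam,y)$ be smooth for $\lam\in\R$, $|y|<C_1$, and vanish for $\lam$ outside a compact subset of $\R\setminus0$.
If $(\Delta_y+\lam^2)\psi=0$, then $S[\Psi]=0$ for $\Psi=\int e^{i\lam t'}\psi(\lam,y)\,d\lam$.
\end{lemma}
\begin{proof}
The Fourier series of $\psi$ in the angle $\arg y$ converges with all derivatives on $\R\times\{|y|\le C_0\}$.
By \eqref{Sest}, it suffices to treat one term.
That term is $c_l(\lam)J_l(\lam|y|)e^{il\arg y}$, with $c_l\in C_0^\infty(\R\setminus0)$.
By Bessel's integral formula it produces a wave packet.
\end{proof}

\begin{lemma}\label{w}
There is a distribution $w$ with $\Box w=\pa_{t'}S$ that vanishes for $|y|>C_0+1$.
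\end{lemma}
\begin{proof}
For a test function $h$, let $U$ solve $\Box U=h$ with $U=0$ for large $t'$. Put $\Psi=-\pa_{t'}U$ and $w[h]=S[\Psi]$.
The fundamental solution is $\frac1{2\pi}(t^2-x^2)^{-1/2}$ inside the light cone. Hence, for bounded $y$,
\[
|\pa_{t'}^l\pa_y^\alpha\Psi|\le C(1+|t'|)^{-2-l},\qquad\int\Psi\,dt'=0 .
\]
By \eqref{Sest}, $w$ is a distribution. Replacing $h$ by $\Box h$ shows that $\Box w=\pa_{t'}S$.

Let $h$ be supported in $|y|>C_0+1$. Then $\Box\Psi=0$ for $|y|<C_0+1$, and the Fourier transform of $\Psi$ in $t'$ is smooth for $\lam\ne0$.
Multiply this transform by $\chi(\lam/N)-\chi(N\lam)$, where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$.
The resulting functions $\Psi_N$ satisfy $S[\Psi_N]=0$ by Lemma \ref{runge}.
Since $\int\Psi\,dt'=0$, they converge to $\Psi$ in the seminorm \eqref{Sest}. So $w[h]=0$.
\end{proof}

\subsection{Unique continuation}
We use Holmgren's theorem \cite[Theorem 8.6.5]{H}: a distribution solution of the wave equation that vanishes on one side of a noncharacteristic $C^1$ surface vanishes near that surface.
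It has the following classical consequence; cf.\ \cite{J1949,B1961}.

\begin{lemma}\label{tube}
Let $\Box w=0$ in an open set $O$.
Let $x=X_\theta(t)$, $t_1\le t\le t_2$, $0\le\theta\le1$, be a continuous family of smooth curves in $O$, with $|\dot X_\theta|<1$ and with endpoints independent of $\theta$.
If $w=0$ near the curve $X_0$, then $w=0$ near the curve $X_1$.
\end{lemma}
\begin{proof}
Choose $\ve>0$ so small that all the tubes $\{t_1\le t\le t_2,\ |x-X_\theta(t)|\le\ve\}$ lie in $O$, and the tube with $\theta=0$ misses $\supp w$.
Suppose that some tube meets $\supp w$, and take the least such $\theta$.
Then $w=0$ inside this tube and near its two bases. So the contact occurs on the lateral boundary.
That boundary is noncharacteristic because $|\dot X_\theta|<1$. This contradicts Holmgren's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{rigid} i)}
{\it Step i)} Since $|v|>0$, the function $x_*(t)=\max_{\tau\le t+R}q_1(\tau)$ is finite, and $x_*(t)-|v|t$ is bounded.
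Its Lipschitz constant is at most $\bar u:=\sup|\dot q|<1$.
By \eqref{src}, $S=0$ in the region $O=\{x_1>x_*(t)\}$. We claim that
\be\label{front}
w=0\quad\text{in }O .
\ee
Given $(t_0,x^0)\in O$, mollify $x_*$ and add a constant.
This gives a smooth function $\tilde x>x_*$ with $|\dot{\tilde x}|\le\bar u$ and $\tilde x(t_0)=x_1^0$. Consider the curves
\[
X_\theta(t)=\Big(\tilde x(t)+A-\theta A\big(1-(t-t_0)^2/T^2\big),\ x_2^0\Big),\qquad|t-t_0|\le T .
\]
They lie in $O$. For large $A$, Lemma \ref{w} gives $w=0$ near $X_0$.
If $2A/T<1-\bar u$, Lemma \ref{tube} applies. Since $X_1(t_0)=x^0$, we obtain \eqref{front}.

{\it Step ii)} Call $\tau_0$ a \emph{record time} if $\dot q_1(\tau_0)>0$ and $q_1(\tau)<q_1(\tau_0)$ for all $\tau<\tau_0$.
The record times form an open set. The first time at which $q_1$ takes a regular value is a record time.
So, by Sard's theorem, there are record times tending to $-\infty$.

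Fix a record time $\tau_0$, and let $z_0=(\tau_0-R,q(\tau_0))$.
Near $z_0$, only times $\tau$ close to $\tau_0$ contribute to \eqref{src}, and $x_*(t)=q_1(t+R)$.
For these times we write the path as $x_2=\Gamma(x_1)$, $\tau=\tau(x_1)$. Let $\Sigma$ be the surface $x_2=\Gamma(x_1)$ in space-time. Near $z_0$,
\be\label{layer}
S=f_1(t,x_1)\,\delta'(x_2-\Gamma)+f_0(t,x_1)\,\delta(x_2-\Gamma),\qquad f_1=(1+\Gamma'^2)\,\rho_1(t-\tau(x_1)),
\ee
with smooth $f_0$. By the definition of $R$, $f_1$ does not vanish identically in any neighborhood of $z_0$.

We claim that $w$ is supported on $\Sigma$ near $z_0$. Let $(t_1,x)$ be a point near $z_0$ with
$d_2:=x_2-\Gamma(x_1)\ne0$, and let $d_1:=x_1-q_1(t_1+R)$ satisfy $|d_1|<\ve$. For $|t-t_1|\le T$ put
\[
X_\theta=\big(Y_\theta,\ \Gamma(Y_\theta)+d_2\big),\qquad
Y_\theta(t)=q_1(t+R)+\ve-\theta(\ve-d_1)\big(1-(t-t_1)^2/T^2\big).
\]
Fix first a small $T$ and then $\ve\ll T$.
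The curves stay near $z_0$ and avoid $\Sigma$, and their velocities are close to $\dot q(\tau_0)$.
The curve $X_0$ lies in $O$, and $X_1(t_1)=x$. So \eqref{front} and Lemma \ref{tube} prove the claim.

We also need the following fact.
A nonzero distribution $U$ supported on $\Sigma$ is locally a finite sum $\sum_{l\le N}U_l(t,x_1)\delta^{(l)}(x_2-\Gamma)$ with $U_N\ne0$.
The top term of $\Box U$ is then $-(1+\Gamma'^2)U_N\delta^{(N+2)}$. Hence
\be\label{order}
\supp U\subset\Sigma,\quad\Box U\text{ contains only }\delta\text{ and }\delta'\quad\Longrightarrow\quad U=0 .
\ee

{\it Step iii)} We show that $\dot q_2(\tau_0)=0$. Otherwise $\pa_{t'}$ is transversal to $\Sigma$ at $z_0$.
Then we can choose a small neighborhood ${\cal I}\times{\cal B}$ of $z_0$ in the coordinates $(t',y)$, in which $\Sigma$ is a graph over the disc ${\cal B}$.

In this neighborhood there is a distribution $U$ with $\pa_{t'}U=w$ and $\Box U=S$.
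Indeed, let $U_0$ be any primitive of $w$ in $t'$. Then $\Box U_0-S$ does not depend on $t'$, and we remove it by solving a Poisson equation in ${\cal B}$.

On the two sides of $\Sigma$ we have $w=S=0$. So $U$ equals there two functions $U^\pm(y)$, harmonic in ${\cal B}$.
The set $\Sigma\cap O$ has points arbitrarily close to $z_0$, and $\pa_{t'}U=0$ near them by \eqref{front}.
Thus $U^+=U^-$ on an open set, and therefore in ${\cal B}$.
Now $U-U^+$ is supported on $\Sigma$, and $\Box(U-U^+)=S$.
By \eqref{layer} and \eqref{order}, $S=0$ near $z_0$. This contradicts the property of $f_1$ noted above.

{\it Step iv)} Since the record times form an open set, $\Gamma$ is constant near $q_1(\tau_0)$.
Then $\pa_{t'}$ is tangent to $\Sigma$, and $\pa_{t'}S$ contains only $\delta$ and $\delta'$.
By \eqref{order}, $w=0$ near $z_0$, so $\pa_{t'}S=0$ there. The coefficient of $\delta'$ gives
\[
\rho_1'(t-\tau(x_1))\,\big(1-|v|\tau'(x_1)\big)=0 .
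\]
The function $\rho_1'$ does not vanish identically near $-R$. Hence $\dot q_1(\tau_0)=|v|$.

We have proved that $\dot q=v$ at every record time.
If $[\tau_0,\tau_1)$ consists of record times, then $\dot q(\tau_1)=v$, and $\tau_1$ is a record time too.
By openness, every $\tau\ge\tau_0$ is a record time. Letting $\tau_0\to-\infty$, we get $\dot q\equiv v$. \qed

\subsection{Proof of Theorem \ref{rigid} ii)}
{\it Step i)} Now $q$ is bounded by Lemma \ref{bdd}. Choose $t_l$ with $q_2(t_l)\to\sup q_2$.
A subsequence of the translates $(q(t_l+\cdot)-q(t_l),\om(t_l+\cdot))$ converges locally in $C^1\times C^0$ to a bounded subluminal radiationless motion.
So it suffices to prove that $q\equiv0$ when $q(0)=0$ and $q_2\le0$.
Let $\cT=\{t:q(t)=0\}$. We show that the indicator function of $\cT$ is continuous.

Write $\zeta=q_1+iq_2$. For real $\mu$ and $\eta>0$, the function
\[
\exp\Big(i\mu t-i\eta(x_1+ix_2)-\frac{i\mu^2}{4\eta}(x_1-ix_2)\Big)
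\]
solves the wave equation. Let ${\sf e}(\tau)$ be its value at $(\tau,q(\tau))$.
At this point, its image under $\dot q\cdot\na^\perp$ is
\[
\Big(-\eta\dot\zeta+\frac{\mu^2}{4\eta}\dot{\bar\zeta}\Big){\sf e}=-i\frac{d{\sf e}}{d\tau}-\mu\Big(1-\frac\mu{2\eta}\dot{\bar\zeta}\Big){\sf e}.
\]
Choose $\mu_0>0$ such that \eqref{W1} holds for $\mu\ge\mu_0$, and put $h=r'/r$.
Apply Lemma \ref{runge} to the superposition of these solutions with weight $\phi/(\mu r)$. The total derivative drops out, and we get
\be\label{ev}
\iint\phi(\mu)\,{\sf e}(\tau)\Big[1-\frac\mu{2\eta}\dot{\bar\zeta}(\tau)-h(\mu)\,\om(\tau)\Big]d\mu\,d\tau=0,\qquad\phi\in C_0^\infty(\{|\mu|>\mu_0\}).
\ee

{\it Step ii)} For $|V|<1$, the function $z-V(1+z^2/4)$ has exactly one zero in $(-2,2)$. Its derivative $1-Vz/2$ is positive on that interval.
Choose $\chi\in C_0^\infty(-2,2)$ equal to $1$ on an interval that contains these zeros in its interior for all $|V|\le\sup|\dot q|$.
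Choose $\chi_0\in C_0^\infty(\R)$ equal to $1$ near $[-\mu_0,\mu_0]$, and $\vartheta\in C_0^\infty(1,2)$ with $\int\vartheta=1$.

In \eqref{ev} take $\phi=e^{-i\mu t}\chi(\mu/\eta)(1-\chi_0(\mu))$ and $\eta=N\kappa$, with $N$ large. Integrate against $\vartheta(\kappa)\,d\kappa$.
The result has the form $T_1=T_2$, where
\[
T_1=\iiint\vartheta(\kappa)\chi(\mu/\eta)\,e^{-i\mu t}\,{\sf e}\,\Big(1-\frac\mu{2\eta}\dot{\bar\zeta}\Big)\,d\kappa\,d\mu\,d\tau,
\]
\[
T_2=\iiint\vartheta(\kappa)\chi(\mu/\eta)\,e^{-i\mu t}\,{\sf e}\,\Big[\chi_0\Big(1-\frac\mu{2\eta}\dot{\bar\zeta}\Big)+(1-\chi_0)h\,\om\Big]\,d\kappa\,d\mu\,d\tau .
\]
We compute the limits as $N\to\infty$.

{\it Step iii)} In $T_1$ substitute $\mu=\eta z$ and $\tau=t+s/N$, and put $X=N\zeta(t+s/N)$. Then ${\rm Im}\,X\le0$ and
\[
T_1=\int ds\iint\vartheta(\kappa)\,\kappa\,\chi(z)\Big(1-\frac z2\dot{\bar\zeta}\Big)\exp\Big(i\kappa\Big[zs-X-\frac{z^2}4\bar X\Big]\Big)dz\,d\kappa .
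\]
The exponential has modulus $\exp(\kappa(1-z^2/4)\,{\rm Im}\,X)$.
Its phase is $\kappa zs-\kappa(1+z^2/4)\,{\rm Re}\,X$, and the map $(\kappa,z)\mapsto(\kappa z,\kappa(1+z^2/4))$ has nonzero Jacobian for $|z|<2$.
Integration by parts shows that the inner integral decreases rapidly in $(s,X)$, uniformly in $N$.

If $t\notin\cT$, then $|X|\to\infty$ and $T_1\to0$.
If $t\in\cT$, then $q_2$ has a maximum at $t$. So $\dot q(t)=(V,0)$ and $X\to Vs$. In this case
\[
T_1\to2\pi\int\chi(z)\Big(1-\frac{Vz}2\Big)\,\delta\Big(z-V-\frac{Vz^2}4\Big)dz=2\pi .
\]
Thus $T_1\to2\pi\,{\bf 1}_\cT(t)$.

{\it Step iv)} For ${\rm Im}\,X\le0$ define
\[
W(\lam,X)=\int\vartheta(\kappa)\,\chi(\lam/\kappa)\exp\Big(-i\kappa X-\frac{i\lam^2}{4\kappa}\bar X\Big)d\kappa .
\]
It is supported in $|\lam|<4$, and $W(\lam,0)=1$ for small $\lam$.
On the support of the integrand, $\kappa-\lam^2/4\kappa>0$ and $\pa_\kappa(\kappa+\lam^2/4\kappa)>0$.
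So $W$ and its derivatives in $\lam$ decrease rapidly in $X$. Hence
\[
|\pa_\mu^l\,W(\mu/N,X)|\le C_l(1+|\mu|)^{-l}(1+|X|)^{-1}\quad\text{uniformly in }N\ge1 .
\]
The same holds with $\vartheta/\kappa$ in place of $\vartheta$, so the term of $T_2$ with $\dot{\bar\zeta}$ is $\cO(1/N)$. Thus
\[
T_2=\iint e^{i\mu(\tau-t)}\big[\chi_0(\mu)+(1-\chi_0(\mu))h(\mu)\,\om(\tau)\big]\,W(\mu/N,N\zeta(\tau))\,d\mu\,d\tau+\cO(1/N).
\]
Decompose the integral over $\mu$ into dyadic pieces. By \eqref{W1} and two integrations by parts, the piece $|\mu|\sim2^j$ is at most
$C2^{j(1-\ve)}\min(1,(2^j|\tau-t|)^{-2})(1+N|\zeta(\tau)|)^{-1}$. The whole integral over $\mu$ is therefore at most
\[
C\min\big(|\tau-t|^{\ve-1},|\tau-t|^{-2}\big)\,(1+N|\zeta(\tau)|)^{-1}.
\]
By dominated convergence,
\[
2\pi\,{\bf 1}_\cT(t)=\lim T_2=\int_\cT\big[h_0(\tau-t)+h_1(\tau-t)\,\om(\tau)\big]d\tau,
\]
where $h_0,h_1\in L^1(\R)$ are the Fourier integrals of $\chi_0$ and $(1-\chi_0)h$.
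The right side is continuous in $t$. Since $0\in\cT$, we conclude that $\cT=\R$. \qed

\section{Appendix}
\subsection*{A. Proof of Lemma \ref{inv}}
The Laplace transform of $\Lam_0$ is $\log(1+1/\lam)$. The function $1/(\lam\log(1+1/\lam))$ is holomorphic outside $[-1,0]$.
It tends to $1$ at infinity, is bounded near $-1$, and is $o(1/|\lam|)$ near $0$. Cauchy's formula around the cut gives
\[
\frac1{\lam\log(1+1/\lam)}=1+\int_0^1\frac{\varphi(x)\,dx}{\lam+x},\qquad\varphi(x)=\frac1{x\,\big(\pi^2+\log^2(1/x-1)\big)} .
\]
Put $\Lam_1(t)=\int_0^1e^{-xt}\varphi(x)\,dx$. The last identity is the Laplace transform of $\Lam_0+\Lam_1*\Lam_0=1$.
The function $\Lam_1$ is smooth, positive and decreasing.
We have $\int_0^x\varphi\sim1/|\log x|$ as $x\to0$. Splitting the integral for $\Lam_1$ at $x=t^{-1\pm\ve}$, we get $\Lam_1(t)\sim1/\log t$. \qed

\subsection*{B. The conditions for solitons at rest}
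{\it Condition \eqref{W2}.} By \eqref{Im}, it can fail only at a point $\lam\ne0$ with $r'(\lam)=0$.
So for each $\rho$ it excludes at most countably many values of $I$.
It is necessary. If it fails at $\lam$, then
\[
q=0,\qquad\om=\cos\lam t,\qquad a=\frac{r'}2\Big(\frac{e^{i\lam t}}{\mu+\lam}+\frac{e^{-i\lam t}}{\mu-\lam}\Big)
\]
is a periodic solution of \eqref{ma} in $\cE_0$.

\medskip\noindent
{\it Condition \eqref{W1}.} Let ${\cal X}$ be the Fr\'echet space of real smooth radial functions supported in a fixed closed disc.

\begin{pro}
i) The densities that satisfy \eqref{ro} and \eqref{W1} are dense in ${\cal X}$.\\
ii) Theorem \ref{B} holds without \eqref{W1} for all $\rho$ in a dense $G_\delta$ subset of ${\cal X}$.
\end{pro}
\begin{proof}
i) Let $\psi\in C_0^\infty(\R^2)$ be radial and nonnegative. Normalize it so that $\rho_0=e^{-|x|}(\psi*\psi)$ has integral $1$.
The function $u=2\pi\hat\rho_0$ is a positive multiple of $(1+k^2)^{-3/2}*\hat\psi^2$. Hence
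\[
u(0)=1,\qquad C^{-1}(1+\mu)^{-3}\le u\le1,\qquad|u^{(l)}|\le C_l(1+\mu)^{-3-l}.
\]
Let $0<a_j\le a2^{-j}$, and let $\rho_\infty$ be the infinite convolution of the functions $a_j^{-2}\rho_0(x/a_j)$.
Its transform $u_\infty=2\pi\hat\rho_\infty=\prod u(a_j\mu)$ decreases rapidly. So $\rho_\infty\in{\cal X}$ if $a\le1$ is small. Moreover,
\[
|\pa^l_\mu(u_\infty'/u_\infty)|\le C\sum_ja_j^{1+l}(1+a_j\mu)^{-1-l}\le C\mu^{-1/2-l}\sum_ja_j^{1/2}.
\]
Thus $\rho_\infty$ satisfies \eqref{W1} with $\ve=1/2$.

Given $\rho\in{\cal X}$, put $\Delta(\mu)=\mu^3\sum_{l\le3}|r^{(l)}(\mu)|$.
Choose $1\le\mu_j\uparrow\infty$ such that $\Delta\le\mu^{-4j}$ for $\mu\ge\mu_j$, and take $a_j=a2^{-j}/\mu_j$.
For $\mu_j\le\mu<\mu_{j+1}$, each of the first $j$ factors of $u_\infty$ is at least $C^{-1}(1+\mu)^{-3}$, and the product of the others is bounded below.
So $u_\infty\ge\Delta$ for large $\mu$.
Then $r/u_\infty$ and its first three derivatives are $\cO(\mu^{-3})$.
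Hence $\rho+s\rho_\infty$ satisfies \eqref{W1} for every $s\ne0$. It has nonzero charge for all but one $s$.

ii) Let ${\cal X}_N$ be the set of $\rho\in{\cal X}$ that admit a radiationless motion with
\[
|q|,|\ddot q|,|\om|,|\dot\om|\le N,\qquad|\dot q|\le1-1/N,\qquad\max_{[t,t+N]}|\dot q|\ge1/N\quad\text{for all }t .
\]
This set is closed by the Arzel\`a--Ascoli theorem. It has empty interior by i) and Theorem \ref{rigid} ii).
If $Q\ne0$ and $\rho$ lies in no ${\cal X}_N$, then Lemma \ref{bdd} shows that the conclusion of Theorem \ref{rigid} ii) holds for $\rho$.
Condition \eqref{W1} was used only to obtain that conclusion. Baire's theorem finishes the proof.
\end{proof}

\subsection*{C. Proof of Proposition \ref{wp}}
For the unknowns $(e^{-ik\cdot q}c,q,p,\om)$, with $\om_*$ fixed by the initial state, the system is semilinear.
Its linear part generates the unitary group $e^{-i\mu t}$, and its nonlinearity is locally Lipschitz in $L^2\times\R^5$.
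So there is a unique local solution.
For almost every $k$, \eqref{ceq} holds as an ordinary differential equation, and $|\dot c|\le C(\mu|c|+|\Phi|)$ on compact time intervals.
This shows that the last integral in \eqref{P} converges, and it justifies the differentiations below.

By \eqref{ma} and $\int n^\perp dn=0$, we have $\frac d{dt}\langle a,r'/\mu\rangle=\langle a,ir'(1-n\cdot\dot q)\rangle=-I\dot\om$. So $M$ is conserved.

The force and the torque vanish on a soliton. Indeed, the two integrands reduce to multiples of $rr'n^\perp/\mu$ and $rr'(n^\perp\!\cdot v)/\mu$, which are odd in $n$. Put
\[
\beta_0=\langle a_{v,\om_*},r\rangle=\om_*\int\frac{rr'\,dk}{\mu(1-n\cdot v)},\qquad
\beta_1=\langle a_{v,\om_*},ir'n\rangle=-\int\frac{rr'\ell}\mu\,dk .
\]
Then \eqref{ma} gives
\be\label{pnu}
\dot p=-\langle c,\,r(n-\dot q)^\perp+i\om r'n\rangle+\beta_0\dot\xi^\perp-\nu\beta_1,\qquad
I\dot\nu=-\langle c,\,ir'(1-n\cdot\dot q)\rangle+\beta_1\cdot\dot\xi .
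\ee
Since $\dot\xi\cdot(n-\dot q)^\perp=(1-n\cdot v)\,\ell\cdot\dot\xi$, it follows that
\[
\dot\xi\cdot\dot p+I\nu\dot\nu=-\langle c,(1-n\cdot v)\Phi\rangle=-\frac12\frac d{dt}\int(1-n\cdot v)|c|^2dk .
\]
So $\cH$ is conserved. The derivative of \eqref{P} equals
\[
\dot p+\big\langle c,\ n\Phi+(1-n\cdot\dot q)g\big\rangle+\Big\langle\Phi,\frac g{i\mu}\Big\rangle .
\]
The identity $(\ell\cdot\dot\xi)n-(n\cdot\dot\xi)\ell=-\dot\xi^\perp$ gives
\[
n\Phi+(1-n\cdot\dot q)g=r(n-\dot q)^\perp+i\om r'n,\qquad
\Big\langle\Phi,\frac g{i\mu}\Big\rangle=-\beta_0\dot\xi^\perp+\nu\beta_1 .
\]
By \eqref{pnu}, the derivative is zero.

For both kinetic energies, $K(p)-v\cdot p\to\infty$ as $|p|\to\infty$. Hence $\cH$ bounds $p$, $\nu$ and $\|c\|$, and the solution is global.
Finally, differentiate \eqref{pnu} repeatedly using \eqref{ceq}.
Each differentiation produces one more factor $\mu$, which is absorbed by the decay of $r$ and $r'$.
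So all derivatives of $p$ and $\om$ are bounded. \qed

\end{document}
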